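\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{An entropy power inequality for integer-valued random variables
with quantum side information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy power inequality (EPI) has sharp analogues for integer-valued
random variables of large entropy. Their proofs work with individual point
probabilities, and do not apply when entropy is conditioned on a quantum
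system. This paper proves that
\[
e^{2H(X+X'|BB')}\ge(1-o(1))\big(e^{2H(X|B)}+e^{2H(X'|B')}\big)
\]
for arbitrary independent integer-valued $X,X'$ with quantum side information
$B,B'$. The error vanishes as the conditional entropy grows, uniformly in the
states and in their dimensions. The same holds for the whole family of
Madiman--Barron inequalities for overlapping sums. In particular, the
monotonicity of discrete entropy conjectured by Tao holds under quantum
conditioning. Equivalently, the entropy power of the relative entropy of
asymmetry is asymptotically superadditive on tensor products of arbitrary
mixed states. Pure states give the discrete EPI, and a commutative limit gives
Shannon's. Explicit bounds that hold at every entropy are also obtained.
\end{abstract}

\section{Introduction}

Let $h$ denote differential entropy. For independent real random variables, the
EPI of Shannon and Stam \cite{shannon,stam} reads
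\begin{align}\label{epi}
e^{2h(X+X')}\ge e^{2h(X)}+e^{2h(X')}.
\end{align}
A much stronger statement concerns the subset sums $X_S=\sum_{i\in S}X_i$ of $n$
independent variables. If $b_S\ge0$ and $\sum_{S\ni i}b_S\le1$ for each $i$,
then
\begin{align}\label{mb}
e^{2h(X_1+\dots+X_n)}\ge\sum_S b_S\,e^{2h(X_S)}.
\end{align}
This is due to Madiman and Barron \cite{mb}; see \cite{mg} for the fractional
form. It contains the theorem of Artstein, Ball, Barthe and Naor \cite{abbn}
that entropy increases along the central limit theorem.

On the integers, \eqref{epi} fails for constants, so one expects an inequality
that becomes sharp only at large entropy. Tao \cite{tao} proved that
$H(X+X')-H(X)\ge\frac12\log2-o(1)$ for i.i.d.\ variables. He conjectured that
the $(n+1)$th summand adds at least $\frac12\log\frac{n+1}{n}-o(1)$.
Haghighatshoar, Abbe and Telatar \cite{hat} showed that the gain is positive at
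every positive entropy, also for distinct distributions and for entropies
conditioned on classical side information. Their constant is not sharp.
Gavalakis \cite{gav} proved Tao's conjecture for log-concave variables.
Recently Liu \cite{liu} proved it for all finitely supported variables, and
Wang \cite{wang} obtained the sharp gain $\frac12\log 2$ for two distinct
distributions, as conjectured in \cite{ggk}.

A second line of work allows the side information to be quantum. Following the
bosonic inequalities of \cite{ks,dpt}, De Palma \cite{depalma} proved
\eqref{epi} for real variables conditioned on a quantum system. Beigi and
Mehrabi \cite{bm} proved unconditional subset inequalities for the bosonic
convolution. The discrete problem is more delicate. Hirche and Reeb \cite{hr}
showed that, already for the sum of two bits, the optimal classical bound is
false under quantum conditioning. One cannot condition on a value of the side
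information, and measuring it can raise the entropies on both sides of the
inequality. There is also no list of point probabilities to rearrange or to cut
into level sets.

In this paper we show that all the inequalities \eqref{mb} hold on the integers
under quantum conditioning, up to a factor that tends to one. We know of no
earlier inequality with the sharp constant in this setting, even for two
identically distributed summands.

The proof passes to the dual problem of learning a phase $\theta$ from a quantum
state. It then runs an analogue of Stam's flow, in which weak observations of
$e^{ik\theta}$ are supplied one at a time. The flow gives the sharp constant
only if the frequency $k$ suits the variables, and finding $k$ is the main
difficulty. We find it by an almost-periodicity lemma, in the spirit of
\cite{cs}, that holds for all quantum states. Its proof uses Ar\i kan's two
channel transforms \cite{arikan} and one trace inequality. No inverse sumset
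theorem is needed.

{\bf Notation:} Logarithms are natural and $[n]=\{1,\dots,n\}$. We write $H$ for
both Shannon and von Neumann entropy, and
$D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. The trace, Hilbert--Schmidt and
operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. All quantum
systems have finite dimension. For $0\le T\le1$, let
$u(T)=(1+T)\log(1+T)-T\log T$. This function increases from $0$ to $2\log 2$.
We use freely the monotonicity and joint convexity of $D$, and strong
subadditivity \cite{lr}.

\section{Results}

A \emph{pair} $(X,B)$ is an integer-valued random variable with $H(X)<\infty$,
together with a quantum system $B$ whose state depends on $X$. It is described
by positive semidefinite matrices $(R_x)_{x\in\mZ}$ with
$\Tr R_x=\mathbb P(X=x)$. With $R=\sum_xR_x$,
\[
H(X|B)=-\sum_x\Tr R_x\log R_x+\Tr R\log R .
\]
Diagonal matrices correspond to classical side information. Pairs are
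\emph{independent} if their joint state is the tensor product. For
$S\subseteq[n]$, let $B_S$ be the joint system $(B_i)_{i\in S}$, and put
\[
N_S=e^{2H(X_S|B_S)} .
\]

Our main theorem is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and
$0<\eps<1$. Let $(X_i,B_i)$, $i\in[n]$, be independent pairs with
\[
H(X_{[n]}|B_{[n]})\ge\exp\exp\Big(\frac{Cn\log n}{\eps}\log\frac{2n}{\eps}\Big).
\]
Then, for all weights $b_S\ge0$ on the nonempty subsets of $[n]$ with
$\sum_{S\ni i}b_S\le1$ for each $i$,
\begin{align}\label{main}
N_{[n]}\ge(1-\eps)\sum_Sb_SN_S .
\end{align}
\end{thm}

\begin{remark}
Singletons give the inequality in the abstract. For $n+1$ i.i.d.\ pairs, the
$n$-element sets with weight $1/n$ give
\[
H(X_{[n+1]}|B_{[n+1]})-H(X_{[n]}|B_{[n]})\ge\tfrac12\log\tfrac{n+1}{n}-o(1)
\]
as $H(X_1|B_1)\to\infty$, with $n$ fixed. Binomial variables show that these
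constants are optimal. When the systems $B_i$ are trivial, we recover the
asymptotic inequalities of \cite{tao,wang,liu} on torsion-free groups. Our
error term decays slowly, and for two summands without side information the
one in \cite{wang} is far smaller.
\end{remark}

The next two theorems need no largeness assumption. The first extends the
inequalities of \cite{hat} to quantum side information, with the correct limit.

\begin{thm}\label{thm:g}
There is a nondecreasing function $g$ on $[0,\infty)$ such that any two
independent pairs, with $c=H(X|B)$ and $d=H(X'|B')$, satisfy
\[
H(X+X'|BB')-\frac{c+d}{2}\ge g(\max\{c,d\}).
\]
Moreover, $g(c)>0$ for all $c>0$, and $\lim_{c\to\infty}g(c)=\frac12\log2$.
\end{thm}

\begin{remark}
We show that $g\ge g_0$, where
\[
g_0(c)=\min_{0\le T\le1}\max\Big\{\frac{\log 2}{18}\,T^2,\
\frac{(1-T)c-u(T)}{2}\Big\}.
\]
In \cite{hat} it was proposed to treat classical conditioning by showing that
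the closure of the set of triples $(H(X+X'),H(X),H(X'))$ is convex. That route
is not available. Convex combinations of the origin and of binomial triples
approach $(c,c,c)$, which the positivity of the gain excludes.
\end{remark}

\begin{thm}\label{thm:alln}
Let $(X_i,B_i)$ be i.i.d.\ pairs. Let $P$ be the largest probability of guessing
$X_1$ by a measurement of $B_1$. Then, for every $n\ge1$,
\[
H(X_{[n+1]}|B_{[n+1]})-H(X_{[n]}|B_{[n]})\ge
\frac{n(1-P)}{n(1-P)+2}\cdot\frac12\log\frac{n+1}{n}.
\]
\end{thm}

\begin{remark}
All three theorems hold in any torsion-free abelian group in place of $\mZ$;
see Appendix~\ref{app:clocks}.
\end{remark}

For real variables the error disappears. If a real pair $(X,B)$ has a
matrix-valued density $f$, put $h(X|B)=-\int\Tr f\log f-H(\int f)$.

\begin{cor}\label{cor:real}
For independent real pairs with continuous, compactly supported densities,
\eqref{mb} holds with each $h(X_S)$ replaced by $h(X_S|B_S)$.
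\end{cor}

The case of two singletons is covered by \cite{depalma}.

\section{Proof techniques}

We first restate the problem in dual form. We then reduce it to finding a
frequency that can be estimated accurately, and finally we find one. The lemmas
are proved in the appendices.

\subsection{Clocks}

\begin{definition}
A \emph{clock} is a density matrix $\rho$, together with a Hermitian matrix $Q$
with integer eigenvalues. For a matrix $O$, put
\[
O_\theta=e^{-i\theta Q}Oe^{i\theta Q},\qquad
O^{(k)}=\frac1{2\pi}\int_0^{2\pi}e^{ik\theta}O_\theta\,d\theta,\qquad
\overline O=O^{(0)}.
\]
We say that $O$ has \emph{charge} $k$ if $O=O^{(k)}$, that is, if $[Q,O]=kO$.
The \emph{asymmetry} of the clock is $A(\rho)=H(\overline\rho)-H(\rho)$.
\end{definition}

The asymmetry is the Holevo information of the ensemble $(\rho_\theta)$ with
uniform $\theta$ \cite{gms}, and the $\rho^{(k)}$ are the modes of asymmetry of
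\cite{ms}. A tensor product of clocks carries the operator
$Q\otimes I+I\otimes Q'$. We write
\[
\rho_S=\bigotimes_{i\in S}\rho_i,\qquad
A(\sigma|\rho)=A(\rho\otimes\sigma)-A(\rho),\qquad
w_\sigma(k)=\|(\sqrt\sigma)^{(k)}\|_2^2 .
\]
The function $w_\sigma$ is a symmetric probability distribution on $\mZ$.

The first lemma is an instance of channel duality \cite{renes}.

\begin{lemma}\label{lem:dual}
For independent finitely supported pairs $(X_i,B_i)$, there are clocks $\rho_i$
such that
\begin{align}\label{dual}
A(\rho_S)=H(X_S|B_S)\quad\text{for all }S,
\end{align}
and $w_{\rho_i}(0)$ is at most the largest probability of guessing $X_i$ from
$B_i$. Conversely, for any clocks $\rho_i$ there are independent pairs
satisfying \eqref{dual}.
\end{lemma}
\begin{proof}See Appendix~\ref{app:clocks}.\end{proof}

\begin{remark}
Thus Theorem~\ref{thm:main} is an EPI for $e^{2A}$ on arbitrary clocks.
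Pure states correspond to the absence of side information. For the opposite
extreme, let $Z_1,Z_2$ be independent variables on the circle with continuous
positive densities, and measure their entropies with respect to normalized Haar
measure. Let $\rho_i$ be the $M\times M$ Toeplitz matrix of the density of
$Z_i$, divided by $M$, with $Q=\operatorname{diag}(1,\dots,M)$. By Szeg\H o's
limit theorem in one and two variables, as $M\to\infty$,
\[
A(\rho_i)\to-h(Z_i),\qquad
A(\rho_1\otimes\rho_2)\to h(Z_1-Z_2)-h(Z_1)-h(Z_2).
\]
Then \eqref{main} becomes
$e^{2h(Z_1-Z_2)}\ge(1-\eps)(e^{2h(Z_1)}+e^{2h(Z_2)})$ for concentrated
variables. This is Shannon's inequality.
\end{remark}

We call $\sigma'$ a \emph{degradation} of $\sigma$ if a single quantum channel
maps $\sigma_\theta$ to $\sigma'_\theta$ for every $\theta$. The reversed clock
$\rho^\vee$ is obtained by replacing $Q$ with $-Q$. The clock
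$\rho\boxplus\sigma$ is defined by
\[
(\rho\boxplus\sigma)_\theta=\frac1{2\pi}\int_0^{2\pi}
\rho_{\theta-\eta}\otimes\sigma_\eta\,d\eta,
\]
with the operator $Q\otimes I$. Up to the order of the tensor factors,
$\boxplus$ is commutative and associative. We write $\rho^{[\ell]}$ for the
$\ell$-fold power under $\boxplus$.

\begin{lemma}\label{lem:calc}
The following hold for all clocks.
\begin{enumerate}
\item[(a)] If $\sigma'$ is a degradation of $\sigma$, then
$A(\sigma')\le A(\sigma)$ and $0\le A(\sigma'|\rho)\le A(\sigma|\rho)$.
\item[(b)] $A(\sigma|\rho\otimes\pi)\le A(\sigma|\rho)\le A(\sigma)$.
\item[(c)] $\rho\boxplus\sigma$ is a degradation of $\rho$ and of $\sigma$, and
$A(\rho)-A(\rho\boxplus\sigma)=A(\rho|\sigma^\vee)$.
\item[(d)] $A(\tau^\vee|\tau)=A(\tau|\tau^\vee)\le2A(\tau|\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:clocks}.\end{proof}

Parts (b) and (d) are quantum forms of the Kaimanovich--Vershik and Ruzsa
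inequalities; see \cite{tao} for the classical ones.

\subsection{EPI from one frequency}

Fix an integer $k\ne0$. For a clock $\rho$ and $0<t<1$, define
\[
\langle O',O\rangle_t=(1-t)\Tr\rho\,O'^*O+t\Tr\rho\,OO'^*,\qquad
\Var_t(O)=\|O\|_t^2-|\Tr\rho O|^2,
\]
where $\|O\|_t^2=\langle O,O\rangle_t$. Let $\kappa_t(\rho)$ be the least
constant such that $|\Tr\rho O|^2\le\kappa_t(\rho)\Var_t(O)$ for all $O$ of
charge $k$. Put
\[
m_t(\rho)=\frac1{1+\kappa_t(\rho)},\qquad m(\rho)=\int_0^1m_t(\rho)\,dt .
\]
One may think of $m(\rho)$ as the mean square error in estimating
$e^{ik\theta}$ from $\rho_\theta$. Our weak observation is the clock
\[
\omega=\frac12\begin{pmatrix}1&\delta\\\delta&1\end{pmatrix},\qquad
Q=\begin{pmatrix}k&0\\0&0\end{pmatrix},
\]
where $0<\delta\le\frac12$. We put $\beta=\delta^2/2$.

\begin{lemma}\label{lem:stam}
Let $0<t<1$.
\begin{enumerate}
\item[(a)] Let $\cC$ be a list of subsets of $[n]$, with repetitions allowed, in
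which each index occurs at most $r$ times. Then
$\kappa_t(\rho_{[n]})\ge\frac1r\sum_{S\in\cC}\kappa_t(\rho_S)$.
\item[(b)] There is a finite quantity $F_t(\rho)\ge\kappa_t(\rho)$ that is
additive under tensor products, and
$\beta\le\kappa_t(\omega)\le F_t(\omega)\le2\beta/(1-\delta^2)$.
\item[(c)] $1-m_t(\rho)\ge\|\rho^{(k)}\|_1^2$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:flow}.\end{proof}

\begin{lemma}\label{lem:db}
For every clock $\rho$, we have $A(\omega|\rho)=\beta\,m(\rho)+O(\delta^3)$, with
an absolute implied constant.
\end{lemma}
\begin{proof}See Appendix~\ref{app:flow}.\end{proof}

Lemma~\ref{lem:db} plays the role of the I-MMSE identity in the proof of
\eqref{epi} by Verd\'u and Guo \cite{vg}. Lemma~\ref{lem:stam}(a) rests on the
variance drop argument of \cite{abbn,mb}. The idea of reaching such an argument
for quantum states through an integral representation of the Kubo--Mori metric
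appears in \cite{bm}. The two lemmas give the following bound.

\begin{lemma}\label{lem:flow}
Let $\tau=\rho_{[n]}$, and let $\cC$ and $r$ be as in Lemma~\ref{lem:stam}(a).
Let $0<\lambda_S\le1/r$, for $S\in\cC$, be weights with sum $1$. Put
$\nu=|\cC|/r\ge1$ and
\[
\Delta=A(\tau)-\sum_{S\in\cC}\lambda_SA(\rho_S),\qquad
c_\lambda=-\frac12\sum_{S\in\cC}\lambda_S\log(r\lambda_S).
\]
\begin{enumerate}
\item[(a)] $\Delta\ge c_\lambda-(\nu-1)\,m(\tau)$.
\item[(b)] Let $\Gamma>1$. Suppose that $\tau$ is a degradation of a clock
$\alpha$, and that $A(\alpha)-A(\rho_S)+\Gamma m(\alpha)\le K$ for all
$S\in\cC$. Then
\[
\Delta\ge c_\lambda-\frac{4Kc_\lambda}{\log\Gamma}-\frac{\nu-1}{\sqrt\Gamma}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:flow}.\end{proof}

\begin{remark}
Part (b) does not require $m(\tau)$ to be small. It is enough that $m(\alpha)$
is small for some clock that carries boundedly more information than $\tau$.
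This is what allows us to treat variables with no smoothness at all.
\end{remark}

\subsection{Finding the frequency}

The next lemma shows that if a clock $\sigma$ adds little to $\rho$, then $\rho$
estimates some frequency of $\sigma$ well. For uniform distributions on finite
sets, \eqref{energy} is the familiar bound on the entropy of a sum in terms of
additive energy.

\begin{lemma}\label{lem:energy}
For all clocks $\rho$ and $\sigma$,
\begin{align}\label{energy}
e^{-A(\sigma|\rho)}\le\sum_{k\in\mZ}\|\rho^{(k)}\|_1\,w_\sigma(k).
\end{align}
Consequently, if $w_\sigma(0)<1$, there is $k\ne0$ for which
\[
m(\rho)\le\frac{2A(\sigma|\rho)}{1-w_\sigma(0)}.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:freq}.\end{proof}

To use this, we must keep $w_\sigma(0)$ away from $1$. Large asymmetry alone
does not ensure this. We use the mixing argument of Alicki, Fannes and Winter
\cite{winter}.

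\begin{lemma}\label{lem:afw}
Let $T=\frac12\|\sigma-\overline\sigma\|_1$. Then $w_\sigma(0)\le\sqrt{1-T^2}$,
and every clock $\rho$ satisfies
\[
A(\rho|\sigma)\ge(1-T)A(\rho)-u(T).
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:freq}.\end{proof}

We can now state the almost-periodicity lemma.

\begin{lemma}\label{lem:smooth}
Let $J\ge1$ be an integer. Suppose that $A(\tau|\tau)\le L$ and
$A(\tau)\ge2^{J+6}(L+1)$. Then there is $k\ne0$ for which
\[
m(\tau\otimes\tau^\vee)\le\frac{32L}{J}.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:freq}.\end{proof}

The idea is that the asymmetry of $\tau^{[\ell]}$ may fall linearly in $\ell$,
but the linear term cancels when $\tau$ is replaced by
$\alpha=\tau\otimes\tau^\vee$. Some $\alpha^{[\ell]}$ therefore adds almost
nothing to $\alpha$, while it is still far from invariant.

\subsection{Proofs of the theorems}

By Appendix~\ref{app:clocks} we may assume that all supports are finite. We work
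with the clocks of Lemma~\ref{lem:dual}.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
By approximating the weights from below, we may take them rational. Then
$\sum_Sb_SN_S=\frac1r\sum_{S\in\cC_0}N_S$, where $\cC_0$ is a list of nonempty
sets in which each index occurs at most $r$ times. In particular,
$|\cC_0|\le rn$. Put $x_S=N_S/N_{[n]}$, so that $x_S\le1$ by
Lemma~\ref{lem:calc}(a). It suffices to prove that
$\sum_{S\in\cC_0}x_S\le r(1+\eps)$.

Let $\cC$ consist of the members with $x_S\ge\eps/(2n)$, and put
$x=\sum_{S\in\cC}x_S$. The other members contribute at most $r\eps/2$. We may
therefore assume that $x>r$, and it is enough to show that
\begin{align}\label{goal}
\tfrac12\log(x/r)\le\eps/8,
\end{align}
since $e^{\eps/4}\le1+\eps/2$.

Put $\tau=\rho_{[n]}$ and $L_0=\frac12\log(2n/\eps)$. Then
$A(\tau)-A(\rho_S)\le L_0$ for $S\in\cC$. As $|\cC|\ge x>r$, each index $i$ is
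omitted by some $S(i)\in\cC$. By the chain rule and Lemma~\ref{lem:calc}(a),(b),
\[
A(\tau|\tau)\le\sum_{i=1}^nA(\rho_i|\tau)\le\sum_{i=1}^nA(\rho_i|\rho_{S(i)})
\le nL_0=:L.
\]
Choose
\[
J=\Big\lceil\exp\Big(\frac{600\,n\log n}{\eps}\log\frac{2n}{\eps}\Big)\Big\rceil .
\]
If $C$ is large enough, then $A(\tau)\ge2^{J+6}(L+1)$. Let $k$ be the frequency
given by Lemma~\ref{lem:smooth}, and put $\alpha=\tau\otimes\tau^\vee$. By
Lemma~\ref{lem:calc}(d), for $S\in\cC$,
\[
A(\alpha)-A(\rho_S)+Jm(\alpha)\le2L+L_0+32L\le35nL_0=:K.
\]

Apply Lemma~\ref{lem:flow}(b) with $\Gamma=J$ and $\lambda_S=x_S/x\le1/r$. Here
$\nu\le n$, $c_\lambda\le\frac12\log\nu$, and
$\Delta=-\frac12\sum_S\lambda_S\log x_S$. Hence
\[
\frac12\log\frac xr=c_\lambda-\Delta
\le\frac{35\,n\log n\,\log(2n/\eps)}{\log J}+\frac n{\sqrt J}
\le\frac{35\,\eps}{600}+\frac\eps{16}<\frac\eps8 .
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:g}}]
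Let $\rho,\sigma$ be the two clocks, labeled so that $c=A(\rho)\ge A(\sigma)$.
The gain is $\Delta=\frac12(A(\sigma|\rho)+A(\rho|\sigma))$. Put
$T=\frac12\|\sigma-\overline\sigma\|_1$. Lemma~\ref{lem:afw} gives
$2\Delta\ge(1-T)c-u(T)$ and $1-w_\sigma(0)\ge T^2/2$.

If $T>0$, then Lemmas~\ref{lem:stam}(a) and \ref{lem:energy} give a frequency
with $m(\rho\otimes\sigma)\le m(\rho)\le8\Delta/T^2$. Apply
Lemma~\ref{lem:flow}(a) to the two singletons, with $r=1$ and equal weights. We
get $\Delta\ge\frac12\log2-8\Delta/T^2$, and so
$\Delta\ge\frac{\log2}{18}T^2$. The last bound is trivial if $T=0$. Thus
$\Delta\ge g_0(c)$.

The function $g_0$ is continuous and nondecreasing. It is positive for $c>0$,
since the first term in its definition vanishes only at $T=0$, where the second
equals $c/2$. Define $g(c)$ as the infimum of the gain over all independent pairs
whose larger conditional entropy is at least $c$. Then $g$ is nondecreasing and
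$g\ge g_0$. Theorem~\ref{thm:main} and the arithmetic--geometric mean inequality
give $\liminf_{c\to\infty}g(c)\ge\frac12\log2$. Binomial variables give
$g\le\frac12\log2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:alln}}]
We may assume that $P<1$. Let $\rho$ be the clock of one pair. The left side is
$\Delta=A(\rho|\rho^{\otimes n})$. By Lemmas~\ref{lem:dual},
\ref{lem:stam}(a) and \ref{lem:energy}, some frequency satisfies
\[
m(\rho^{\otimes(n+1)})\le m(\rho^{\otimes n})\le\frac{2\Delta}{1-P}.
\]
Apply Lemma~\ref{lem:flow}(a) to the $n$-element subsets of $[n+1]$, with $r=n$
and equal weights. Since $\nu-1=1/n$, we obtain
\[
\Delta\ge\frac12\log\frac{n+1}{n}-\frac{2\Delta}{n(1-P)},
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:real}}]
Put $Z_i=\lfloor MX_i\rfloor$. Let $R_{S,s}$, $s\in\mZ$, be the matrices of the
pair $(Z_S,B_S)$, and let $f_S$ be the density of $(X_S,B_S)$. By uniform
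continuity and Riemann sums, $MR_{S,s}=f_S(s/M)+o(1)$ uniformly in $s$ as
$M\to\infty$. Only $O(M)$ of these matrices are nonzero. Hence
$H(Z_S|B_S)-\log M\to h(X_S|B_S)$. Apply Theorem~\ref{thm:main} to the $Z_i$,
divide by $M^2$, and let $M\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Open problems}

\subsection{The error term}
For fixed $n$ and $H=H(X_{[n]}|B_{[n]})$, Theorem~\ref{thm:main} allows $\eps$
of order $\log\log\log H/\log\log H$. One logarithm is lost in
Lemma~\ref{lem:smooth} and another in Lemma~\ref{lem:flow}(b). We expect much
more to be true, but have not proved it.

\begin{conj}
There is an absolute constant $C$ such that all clocks satisfy
\[
e^{2A(\rho\otimes\sigma)}\ge e^{2A(\rho)}+e^{2A(\sigma)}-C.
\]
\end{conj}

\subsection{Prime cyclic groups}
Wang's inequality \cite{wang} also holds in $\mZ/p\mZ$ when the entropy is far
from both $0$ and $\log p$. Our argument does not cover this case, because
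Lemma~\ref{lem:stam}(b) differentiates in $\theta$. It would be interesting to
know whether that inequality survives quantum conditioning.

\appendices

\section{Clocks}\label{app:clocks}

{\bf Reduction to finite supports.} Let $X_i$ take values in a torsion-free
abelian group. Let $X_i'=X_i$ if $X_i$ lies in a finite set $G_i$, and $X_i'=0$
otherwise. As $G_i$ exhausts the support, $H(X_i-X_i')\to0$, because
$H(X_i)<\infty$. Also
\[
|H(X_S|B_S)-H(X'_S|B_S)|\le\sum_{i\in S}H(X_i-X_i'),
\]
and the guessing probability changes by at most $\mathbb P(X_i\ne X_i')$. The
bounds proved above therefore pass to the limit, after enlarging $C$.

Finite supports generate a copy of some $\mZ^d$. There is a homomorphism
$\mZ^d\to\mZ$ that is injective on the finitely many values of the sums $X_S$,
and it preserves all the quantities involved.

\begin{proof}[{\bf Proof of Lemma \ref{lem:dual}}]
Given a pair with matrices $R_x$, let $\Psi$ be the block column with blocks
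$\sqrt{R_x}$. Let $\Pi_x$ be the projection onto the block $x$. Put
$\rho=\Psi\Psi^*$ and $Q=\sum_xx\Pi_x$, so that $\Psi^*\Pi_x\Psi=R_x$.

For $S\subseteq[n]$, let $\Psi_S=\bigotimes_{i\in S}\Psi_i$, and let $\Pi_s$
project onto the eigenvalue $s$ of $\sum_{i\in S}Q_i$. Then $\overline{\rho_S}$
is the direct sum of the matrices $\Pi_s\Psi_S\Psi_S^*\Pi_s$. These have the
same nonzero eigenvalues as the matrices $\Psi_S^*\Pi_s\Psi_S$, which describe
the pair $(X_S,B_S)$. Likewise, $\rho_S$ has the same nonzero eigenvalues as
$\Psi_S^*\Psi_S$, the state of $B_S$. This proves \eqref{dual}.

With inverses taken on the support, $\sqrt\rho=\Psi R^{-1/2}\Psi^*$. Hence
$w_\rho(0)=\sum_x\Tr R_xR^{-1/2}R_xR^{-1/2}$. This is the probability that the
measurement $(R^{-1/2}R_xR^{-1/2})_x$ returns $X$.

For the converse, let $\Pi_x$ be the spectral projections of $Q$. Take
$\Psi=\sqrt\rho$ and $R_x=\Psi^*\Pi_x\Psi$. The same computation applies.
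\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:calc}}]
(a) Holevo information does not increase under a channel. Apply this to the
given channel, alone and tensored with the identity, and to a partial trace.

(b) We have
\begin{align}\label{cond}
A(\sigma|\rho)=H(\overline{\rho\otimes\sigma})-H(\overline\rho)-H(\sigma).
\end{align}
The first two terms form a conditional entropy in the state
$\overline{\rho\otimes\sigma}$. The claim follows from strong subadditivity for
$\overline{\rho\otimes\pi\otimes\sigma}$, and from subadditivity.

(c) Given $\rho_\theta$, choose $\eta$ uniformly, rotate by $-\eta$, and append
$\sigma_\eta$. This produces $(\rho\boxplus\sigma)_\theta$. The argument for
$\sigma$ is the same. The state $\rho\boxplus\sigma$ equals
$\overline{\rho\otimes\sigma^\vee}$, and its average over $\theta$ is
$\overline\rho\otimes\overline\sigma$. Therefore
\begin{align}\label{conserve}
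A(\rho\boxplus\sigma)=A(\rho)+A(\sigma)-A(\rho\otimes\sigma^\vee).
\end{align}
Since $A(\sigma^\vee)=A(\sigma)$, this is the stated identity.

(d) The equality follows from $A(\tau^\vee)=A(\tau)$. By (a) and (c),
\begin{align*}
A(\tau)-A(\tau|\tau^\vee)=A(\tau\boxplus\tau)
&\ge A\big((\tau\boxplus\tau^\vee)\boxplus\tau\big)\\
&=A(\tau\boxplus\tau^\vee)-A(\tau\boxplus\tau^\vee|\tau^\vee)\\
&\ge A(\tau)-A(\tau|\tau)-A(\tau^\vee|\tau^\vee).
\end{align*}
Finally, $A(\tau^\vee|\tau^\vee)=A(\tau|\tau)$.
\end{proof}

\section{EPI from one frequency}\label{app:flow}

\begin{proof}[{\bf Proof of Lemma \ref{lem:stam}}]
We begin with (b). Work in an eigenbasis of $\rho$, with eigenvalues $p_a$, and
define $W$ by
\[
(W^*)_{ab}=\frac{(p_a-p_b)\,Q_{ab}}{k\,((1-t)p_a+tp_b)},
\]
where $0/0=0$. Then
\begin{align}\label{score}
\langle W,O\rangle_t=k^{-1}\Tr\rho[Q,O]\quad\text{for every }O.
\end{align}
Put $F_t(\rho)=\|W\|_t^2$. Every solution of \eqref{score} gives the same value.
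We have $\langle W,I\rangle_t=0$, and $\langle W,O\rangle_t=\Tr\rho O$ when $O$
has charge $k$. The Cauchy--Schwarz inequality gives $\kappa_t\le F_t$.

For a tensor product, $W_1\otimes I+I\otimes W_2$ solves \eqref{score}, and its
two terms are orthogonal. So $F_t$ is additive. The eigenvalues of $\omega$ are
$(1\pm\delta)/2$, and the formula for $W$ gives
\[
F_t(\omega)=\frac{\delta^2}{1-\delta^2(1-2t)^2}\le\frac{2\beta}{1-\delta^2}.
\]
The matrix unit $E$ of charge $k$ has $\Tr\omega E=\delta/2$ and
$\|E\|_t^2=1/2$. Hence $\kappa_t(\omega)\ge\delta^2/(2-\delta^2)\ge\beta$.

(a) Let $\mathsf E_i$ be the linear map that replaces the $i$th tensor factor
$O_i$ of a product operator by $(\Tr\rho_iO_i)I$. These maps are commuting
idempotents. They are self-adjoint for $\langle\cdot,\cdot\rangle_t$, as one
checks on product operators. Put
$\mathsf P_U=\prod_{i\in U}(1-\mathsf E_i)\prod_{i\notin U}\mathsf E_i$. Then
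\[
\Var_t(O)=\sum_{U\ne\emptyset}\|\mathsf P_UO\|_t^2 .
\]

For each $S\in\cC$, choose an optimizer $O_S$ of charge $k$ for $\rho_S$. Scale
it so that $\Tr\rho_SO_S=\Var_t(O_S)=\kappa_t(\rho_S)$, and extend it by the
identity. We have $\mathsf P_UO_S=0$ unless $U\subseteq S$. A nonempty $U$ lies
in at most $r$ members of $\cC$, so by Cauchy--Schwarz
\[
\Var_t\Big(\sum_SO_S\Big)\le r\sum_S\Var_t(O_S)=r\sum_S\kappa_t(\rho_S).
\]
The operator $\sum_SO_S$ has charge $k$ and mean $\sum_S\kappa_t(\rho_S)$. This
proves (a).

(c) By the definition of $\kappa_t$,
\begin{align}\label{mvar}
1-m_t(\rho)=\sup_O\frac{|\Tr\rho O|^2}{\|O\|_t^2},
\end{align}
over $O$ of charge $k$, with $0/0=0$. Choose a unitary $U$ with
$\Tr\rho^{(-k)}U=\|\rho^{(-k)}\|_1=\|\rho^{(k)}\|_1$, and take $O=U^{(k)}$. Then
$\Tr\rho O=\|\rho^{(k)}\|_1$ and $\|O\|_t\le\|O\|\le1$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:db}}]
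The support of $\overline\rho$ is invariant under $Q$ and contains the support
of $\rho$. Restricting to it changes neither $A(\omega|\rho)$ nor, by the formula
below, $m(\rho)$. Choose a basis in which $Q$ and $\overline\rho$ are diagonal,
with entries $q_a$ and $p_a$. If $O$ has charge $k$, then $O^*O$ and $OO^*$ have
charge $0$. Thus $\|O\|_t^2=\sum_{a,b}|O_{ab}|^2((1-t)p_b+tp_a)$, and
\eqref{mvar} gives
\begin{align}\label{mform}
1-m_t(\rho)=\sum_{q_a-q_b=k}\frac{|\rho_{ab}|^2}{(1-t)p_b+tp_a}.
\end{align}

Put $G=\overline\rho\otimes I$ and
$V=\rho^{(k)}\otimes E^*+\rho^{(-k)}\otimes E$. Then
$\overline{\rho\otimes\omega}=\frac12(G+\delta V)$. This is a state also for
$\delta=\pm1$, so $-G\le V\le G$. By \eqref{cond},
\[
A(\omega|\rho)=A(\omega)-\phi(\delta),\qquad
\phi(s)=D\big(\tfrac12(G+sV)\,\big\|\,\tfrac12G\big).
\]
We have $\phi(0)=\phi'(0)=0$ and $\phi''(s)=\frac12\mathcal Q_{G+sV}(V)$. Here,
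for a positive definite $Y$ with eigenvalues $y_a$, and with $V$ written in an
eigenbasis of $Y$,
\[
\mathcal Q_Y(V)=\sum_{a,b}|V_{ab}|^2\,\frac{\log y_a-\log y_b}{y_a-y_b}
=\int_0^1\Tr V\big((1-t)\mathsf R_Y+t\mathsf L_Y\big)^{-1}(V)\,dt .
\]
The maps $\mathsf L_Y$ and $\mathsf R_Y$ are left and right multiplication by
$Y$, and the quotient is read as $1/y_a$ when $y_a=y_b$.

The integral shows that $\mathcal Q_Y(V)$ is decreasing in $Y$ and homogeneous
of degree $-1$. By \eqref{mform}, $\mathcal Q_G(V)=2(1-m(\rho))$. Since
$(1-s)G\le G+sV\le(1+s)G$, we get
\[
\frac{1-m(\rho)}{1+s}\le\phi''(s)\le\frac{1-m(\rho)}{1-s}\qquad(0\le s\le\delta).
\]
Hence $\phi(\delta)=\beta(1-m(\rho))+O(\delta^3)$. Finally,
$A(\omega)=\beta+O(\delta^4)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:flow}}]
Put $a_S=r\lambda_S\in(0,1]$. For $\gamma\ge0$, let $\omega[\gamma]$ be the
tensor product of $\lfloor\gamma/\beta\rfloor$ copies of $\omega$. Fix a large
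$\gamma_1$. Below, $o(1)$ refers to the limit $\delta\to0$, and is uniform for
parameters $\gamma\le\gamma_1$. Summing Lemma~\ref{lem:db} gives, for every
clock $\rho$,
\begin{align}\label{integ}
A(\omega[\gamma]\,|\rho)=\int_0^\gamma m(\rho\otimes\omega[s])\,ds+o(1).
\end{align}
Define
\begin{align*}
\Delta(\gamma)&=A(\tau\otimes\omega[\gamma])
-\sum_S\lambda_SA(\rho_S\otimes\omega[a_S\gamma]),\\
\Phi(\gamma)&=\sum_S\lambda_S\int_{a_S\gamma}^{\gamma}
m(\rho_S\otimes\omega[s])\,ds .
\end{align*}
Lemma~\ref{lem:calc} gives
$A(\tau\otimes\omega[\gamma])\ge A(\rho_S\otimes\omega[\gamma])$ and
$A(\omega[\gamma]\,|\tau)\le A(\omega[\gamma]\,|\rho_S)$. Average these with the
weights $\lambda_S$ and use \eqref{integ}. The result is
\begin{align}\label{sandwich}
\Phi(\gamma)-o(1)\le\Delta(\gamma)\le\Delta+\Phi(\gamma)+o(1).
\end{align}

\emph{Step 1: $\Delta(\gamma)$ is almost nonincreasing.} Arrange the
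$M=\lfloor\gamma/\beta\rfloor+1$ factors of $\omega[\gamma+\beta]$ in a cycle.
Give the members $S\in\cC$ consecutive arcs of lengths
$\lfloor a_S\gamma/\beta\rfloor$. This is the allocation of noise used in
\cite{mb}. Each length is at most $M$ and their sum is at most $rM$, so each
factor is used at most $r$ times. Write
$\kappa=\kappa_t(\tau\otimes\omega[\gamma+\beta])$ and
$\kappa_S=\kappa_t(\rho_S\otimes\omega[a_S\gamma])$. Lemma~\ref{lem:stam} gives
\[
\sum_S\kappa_S\le r\kappa,\qquad\kappa\ge\kappa_t(\tau)+\gamma .
\]
By Cauchy--Schwarz,
\[
r\sum_S\frac{\lambda_S^2}{1+\kappa_S}\ge\frac r{\sum_S(1+\kappa_S)}
\ge\frac1{\nu+\kappa}\ge\frac1{1+\kappa}-\frac{\nu-1}{(1+\kappa)^2}.
\]
Integrating over $t$, we obtain
\[
m(\tau\otimes\omega[\gamma+\beta])
-\sum_S\lambda_Sa_S\,m(\rho_S\otimes\omega[a_S\gamma])
\le\int_0^1\frac{(\nu-1)\,dt}{(1+\kappa_t(\tau)+\gamma)^2}.
\]
Now integrate over $\gamma\in[\gamma_0,\gamma_1]$ and use \eqref{integ}. The
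shift by $\beta$ costs $o(1)$, because $0\le m\le1$. We get
\[
\Delta(\gamma_1)\le\Delta(\gamma_0)+\mathcal E(\gamma_0)+o(1),\qquad
\mathcal E(\gamma_0)=\int_0^1\frac{(\nu-1)\,dt}{1+\kappa_t(\tau)+\gamma_0}.
\]
Together with \eqref{sandwich}, this yields
\begin{align}\label{master}
\Delta\ge\Phi(\gamma_1)-\Phi(\gamma_0)-\mathcal E(\gamma_0)-o(1)
\qquad(0\le\gamma_0\le\gamma_1).
\end{align}

\emph{Step 2: the end of the flow.} By Lemma~\ref{lem:stam}(b),
\[
m_t(\rho_S\otimes\omega[s])\ge\frac1{1+F_t(\rho_S)+2s/(1-\delta^2)}.
\]
Hence
\[
\liminf_{\delta\to0}\Phi(\gamma_1)\ge\sum_S\frac{\lambda_S}2\int_0^1
\log\frac{1+F_t(\rho_S)+2\gamma_1}{1+F_t(\rho_S)+2a_S\gamma_1}\,dt .
\]
The integrand lies between $0$ and $\log(1/a_S)$, and tends to the latter as
$\gamma_1\to\infty$. So the right side tends to $c_\lambda$.

Take $\gamma_0=0$ in \eqref{master}. Then $\Phi(0)=0$ and
$\mathcal E(0)=(\nu-1)m(\tau)$. Letting $\delta\to0$ and then
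$\gamma_1\to\infty$ proves (a).

\emph{Step 3: the start of the flow.} For (b), take $\gamma_1\ge\Gamma$. We have
$A(\rho_S\otimes\omega[\Gamma])\le A(\alpha\otimes\omega[\Gamma])$, and
$m(\alpha\otimes\omega[s])\le m(\alpha)$ by Lemma~\ref{lem:stam}(a). Thus
\eqref{integ} gives
\[
\int_0^\Gamma m(\rho_S\otimes\omega[s])\,ds
\le A(\alpha)+\Gamma m(\alpha)-A(\rho_S)+o(1)\le K+o(1).
\]
By Fubini's theorem,
\[
\int_{\sqrt\Gamma}^{\Gamma}\Phi(\gamma)\,\frac{d\gamma}\gamma
\le\sum_S\lambda_S\log\frac1{a_S}\,(K+o(1))=2c_\lambda K+o(1).
\]
So some $\gamma_0\in[\sqrt\Gamma,\Gamma]$ satisfies
$\Phi(\gamma_0)\le4c_\lambda K/\log\Gamma+o(1)$. It also satisfies
$\mathcal E(\gamma_0)\le(\nu-1)/\sqrt\Gamma$. Substitute these bounds in
\eqref{master}, and let $\delta\to0$ and then $\gamma_1\to\infty$.
\end{proof}

\section{Finding the frequency}\label{app:freq}

\begin{proof}[{\bf Proof of Lemma \ref{lem:energy}}]
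Both sides of \eqref{energy} are continuous, so we may assume that $\rho$ and
$\sigma$ are invertible. Put
\[
\Theta=\overline{\rho\otimes\sigma},\qquad
\Theta'=\overline{\rho\otimes\sqrt\sigma}
=\sum_k\rho^{(k)}\otimes(\sqrt\sigma)^{(-k)} .
\]
Joint convexity gives
\[
D(\Theta\|\Theta')\le D(\rho\otimes\sigma\|\rho\otimes\sqrt\sigma)
=-\tfrac12H(\sigma).
\]
We write $\overline\rho$ also for $\overline\rho\otimes I$. By \eqref{cond}, the
preceding bound, and the Gibbs variational principle,
\begin{align*}
-A(\sigma|\rho)&=\Tr\Theta\log\Theta-\Tr\Theta\log\overline\rho+H(\sigma)\\
&\le H(\Theta)+\Tr\Theta\,(2\log\Theta'-\log\overline\rho)\\
&\le\log\Tr\exp(2\log\Theta'-\log\overline\rho).
\end{align*}

For Hermitian $Y,Z$ and $p>0$, the generalized Golden--Thompson inequality
\cite{hp} states that
$\Tr e^{Y+Z}\le\Tr(e^{pZ/2}e^{pY}e^{pZ/2})^{1/p}$. We apply it with $p=1/2$.
Since different modes are orthogonal,
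\[
e^{-A(\sigma|\rho)}\le
\big\|\overline\rho^{\,-1/4}\Theta'\,\overline\rho^{\,-1/4}\big\|_2^2
=\sum_k\big\|\overline\rho^{\,-1/4}\rho^{(k)}\overline\rho^{\,-1/4}\big\|_2^2\,
w_\sigma(k).
\]
The block matrix with rows $(\overline\rho,\rho^{(k)})$ and
$(\rho^{(-k)},\overline\rho)$ is positive semidefinite. Indeed, it is the
average of the matrices with rows $(\rho_\theta,e^{ik\theta}\rho_\theta)$ and
$(e^{-ik\theta}\rho_\theta,\rho_\theta)$. Hence
$\|\overline\rho^{\,-1/2}\rho^{(k)}\overline\rho^{\,-1/2}\|\le1$, and
\[
\big\|\overline\rho^{\,-1/4}\rho^{(k)}\overline\rho^{\,-1/4}\big\|_2^2
=\Tr\rho^{(k)*}\,\overline\rho^{\,-1/2}\rho^{(k)}\overline\rho^{\,-1/2}
\le\|\rho^{(k)}\|_1 .
\]
This proves \eqref{energy}.

Now let $\rho,\sigma$ be arbitrary. Since $\|\rho^{(0)}\|_1=1$, we get
\[
\sum_{k\ne0}w_\sigma(k)\big(1-\|\rho^{(k)}\|_1\big)
\le1-e^{-A(\sigma|\rho)}\le A(\sigma|\rho).
\]
So some $k\ne0$ has $1-\|\rho^{(k)}\|_1\le A(\sigma|\rho)/(1-w_\sigma(0))$. By
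Lemma~\ref{lem:stam}(c), $m(\rho)\le2(1-\|\rho^{(k)}\|_1)$ for this $k$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:afw}}]
By operator concavity of the square root and the Fuchs--van de Graaf inequality
\cite{fvg},
\[
w_\sigma(0)=\Tr\sqrt\sigma\;\overline{\sqrt\sigma}
\le\Tr\sqrt\sigma\sqrt{\overline\sigma}
\le\|\sqrt\sigma\sqrt{\overline\sigma}\|_1\le\sqrt{1-T^2}.
\]
For the second claim, write $\sigma-\overline\sigma=T(\sigma_+-\sigma_-)$ with
states $\sigma_\pm$. Put
\[
\mu=\frac{\sigma+T\sigma_-}{1+T}=\frac{\overline\sigma+T\sigma_+}{1+T}.
\]
By \eqref{cond}, $A(\rho|\sigma)+H(\rho)$ is a conditional entropy of the state
$\overline{\rho\otimes\sigma}$, which depends linearly on $\sigma$. Conditional
entropy is concave. On a mixture, it exceeds its average by at most the entropy
of the weights, which here is $u(T)/(1+T)$. Therefore
\[
A(\rho|\overline\sigma)+TA(\rho|\sigma_+)\le(1+T)A(\rho|\mu)
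\le A(\rho|\sigma)+TA(\rho|\sigma_-)+u(T).
\]
It remains to note that $A(\rho|\overline\sigma)=A(\rho)$ and
$0\le A(\rho|\sigma_\pm)\le A(\rho)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:smooth}}]
Put $\alpha=\tau\otimes\tau^\vee$. Then $\alpha^\vee$ is $\alpha$ with its two
factors exchanged. Let $f(\ell)=A(\tau^{[\ell]})$ and
$\tilde f(\ell)=A(\alpha^{[\ell]})$. By Lemma~\ref{lem:calc}(a),(c), both
\[
d_\ell=f(\ell)-f(\ell+1)=A(\tau^{[\ell]}|\tau^\vee),\qquad
\tilde d_\ell=\tilde f(\ell)-\tilde f(\ell+1)=A(\alpha^{[\ell]}|\alpha)
\]
are nonnegative and nonincreasing in $\ell\ge1$. By Lemma~\ref{lem:calc}(d),
$d_1\le2L$ and $\tilde f(1)=f(1)+d_1$.

\emph{Step 1: comparing the two sequences.} We claim that
$\tau^{[\ell]}\otimes(\tau^{[\ell]})^\vee$ is a degradation of
$\alpha^{[\ell]}$. This is the comparison behind the fibring inequality of
\cite{ggmt}. The state $(\alpha^{[\ell]})_\theta$ is the average of
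$\bigotimes_j(\tau_{\theta_j}\otimes\tau_{-\theta_j})$ over
$\theta_1+\dots+\theta_\ell=\theta$. Rotate the second factors by $-\eta_j$,
where $(\eta_j)$ is uniform subject to $\sum_j\eta_j=0$. Then
$(\theta_j+\eta_j)_j$ is again uniform with sum $\theta$, and it is independent
of $(\theta_j)_j$. This proves the claim. With \eqref{conserve}, it gives
\[
\tilde f(\ell)\ge2f(\ell)-f(2\ell).
\]

Put $d_0=d_1$ and $e(\ell)=\frac1\ell\sum_{j=0}^{\ell-1}d_j$. The sequence
$e(\ell)$ is nonincreasing and lies in $[0,2L]$. The last inequality gives
\[
\tilde f(1)-\tilde f(\ell)\le d_1+\big(f(1)-f(\ell)\big)
-\big(f(\ell)-f(2\ell)\big)=2\ell\,\big(e(\ell)-e(2\ell)\big).
\]

\emph{Step 2: choosing $\ell$.} By the pigeonhole principle, some
$\ell\in\{2,4,\dots,2^J\}$ has $e(\ell)-e(2\ell)\le2L/J$. Put
$\sigma=\alpha^{[\ell]}$. Since $\tilde d_j$ is nonincreasing,
\begin{align}\label{small}
A(\sigma|\alpha)=\tilde d_\ell\le\frac{\tilde f(1)-\tilde f(\ell)}{\ell-1}
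\le\frac{4\ell L}{(\ell-1)J}\le\frac{8L}J .
\end{align}

\emph{Step 3: $\sigma$ is far from invariant.} We have
\[
A(\alpha|\sigma)=A(\sigma|\alpha)+A(\alpha)-A(\sigma)
=\tilde d_\ell+\tilde f(1)-\tilde f(\ell)\le\frac{8\ell L}J\le2^{J+3}L .
\]
Let $T=\frac12\|\sigma-\overline\sigma\|_1$. Since $A(\alpha)\ge A(\tau)$,
Lemma~\ref{lem:afw} gives
\[
1-T\le\frac{2^{J+3}L+2\log2}{2^{J+6}(L+1)}\le\frac18,\qquad
w_\sigma(0)\le\frac{\sqrt{15}}8<\frac12 .
\]
By Lemma~\ref{lem:energy} and \eqref{small}, some $k\ne0$ satisfies
$m(\alpha)\le4A(\sigma|\alpha)\le32L/J$.
\end{proof}

\end{document}
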